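\documentclass[prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{Optimal Tension Bound and Stable Bound States for Supersymmetric Cosmic Strings with Gauge-Field Mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study straight strings in the $N=1$ $U(1)\times U(1)'$ theory with a gauge-field mixing $\alpha$, Fayet--Iliopoulos terms and a mass superpotential. When both factors are broken, a string carries windings $(n_1,n_2)$, and its tension is known if $n_1n_2\ge0$. We treat all windings and all $|\alpha|<1$, with no symmetry ansatz. We derive an explicit lower bound on the tension and show that it is the exact tension law at large winding. For $\alpha<0$, the least tension for opposite windings equals the additive BPS value, but no configuration attains it. For $\alpha>0$, the additive bound is false, and every sector of opposite windings contains a non-BPS string that is stable against all splittings. These results hold in the pure D-term model, and in the D-and-F-term model under an explicit condition on the masses. We also prove that nonzero superpotential masses remove all fermion zero-modes from the first-order strings.
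\end{abstract}

\maketitle

\section{Introduction}

Cosmic strings form in many of the symmetry breakings that supersymmetric models assign to the early Universe \cite{VS}. Their evolution depends on their tensions, on whether they bind to each other, and on whether they carry currents \cite{Witten}. Supersymmetry constrains all three properties. In the simplest D-term model, the tension is proportional to the winding, parallel strings exert no force, and the broken supercharges generate fermion zero-modes \cite{DDT}.

Hidden sectors often supply a second Abelian factor, whose field strength can mix with that of the first \cite{Holdom,Dienes}. Ferreira, Godinho and Helayel-Neto \cite{FGH} proposed a string in a supersymmetric model with such a mixing and with both D- and F-terms. They worked with an axial ansatz, inferred stability from the absence of flat directions, and obtained fermionic modes by supersymmetry transformations.

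Later work allowed both factors to be broken. In non-supersymmetric models, numerical studies of axial solutions found strings bound by the mixing \cite{HA,AS} or by a scalar coupling \cite{Saffin}. The role of the relative sign of the fluxes was observed in Ref.~\cite{AS}. The closest work to ours is that of Arias, Ireson, N\'u\~nez and Schaposnik \cite{AINS}. They derived the first-order equations of the supersymmetric D-term model and stated, in their Eq.~(3.49), that the tension is at least
\begin{equation}
T_0(n)=2\pi\left(\eta_1^2|n_1|+\eta_2^2|n_2|\right),\label{T0}
\end{equation}
where $\eta_i$ are the Higgs expectation values. These first-order equations belong to a class studied by Schroers \cite{Schroers}, and their solutions are classified in Ref.~\cite{HY}. However, the completion of squares behind (\ref{T0}) uses the same sign for both factors, so it establishes the bound only for $n_1n_2\ge0$. To our knowledge, neither the correct bound nor the existence of a lightest string has been established for opposite windings.

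In this work we settle both questions. The sign of the mixing decides whether (\ref{T0}) holds, and we find the optimal bound for either sign. When (\ref{T0}) fails, we prove that a stable bound state exists for every pair of opposite windings. We also obtain the exact tension of the string of Ref.~\cite{FGH} and show that it has no normalizable zero-modes. The analysis is classical and in flat space.

Section II presents the model and its vacuum. Section III states and proves the main result on the bosonic strings. Section IV treats the fermions, Section V draws some cosmological consequences, and Section VI contains our concluding remarks.

\section{The supersymmetric $U(1)\times U(1)'$ model and its spontaneous breaking}

Take two vector superfields $V_i$, $i=1,2$. To each of them attach chiral superfields $\Phi_i,\tilde\Phi_i$ of charges $+1,-1$. The Lagrangian is
\begin{align}
{\cal L}={}&\int d^4\theta\sum_i\left(\bar\Phi_ie^{2V_i}\Phi_i+\bar{\tilde\Phi}_ie^{-2V_i}\tilde\Phi_i-2k_iV_i\right)\nonumber\\
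&+\Big[\int d^2\theta\Big(\frac14\sum_{i,j}M_{ij}W_iW_j+\sum_im_i\Phi_i\tilde\Phi_i\Big)+{\rm h.c.}\Big],
\end{align}
with $m_i>0$. Writing $\beta=1-\alpha^2>0$ and taking $g_i>0$, the kinetic matrix and its inverse are
\begin{equation}
M=\begin{pmatrix}1/g_1^2&\alpha/(g_1g_2)\\ \alpha/(g_1g_2)&1/g_2^2\end{pmatrix},\qquad
K=M^{-1}=\frac1\beta\begin{pmatrix}g_1^2&-\alpha g_1g_2\\-\alpha g_1g_2&g_2^2\end{pmatrix}.
\end{equation}
For canonically normalized fields the mixing term is $-\frac\alpha2F^1_{\mu\nu}F_2^{\mu\nu}$, as in Ref.~\cite{FGH}. Symbols without a sector index denote two-component vectors, and $j$ denotes the index different from $i$ unless it is summed.

Eliminating the auxiliary fields gives $U=\frac12X\cdot KX+\sum_im_i^2(|\phi_i|^2+|\tilde\phi_i|^2)$, with $X_i=k_i-|\phi_i|^2+|\tilde\phi_i|^2$. We assume that
\begin{equation}
\xi_i\equiv\eta_i^2=k_i-\sum_jM_{ij}m_j^2>0,
\end{equation}
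and set $\mu_i=\xi_i-|\phi_i|^2$ and $\sigma_i=|\tilde\phi_i|^2$. Completing the square, we find
\begin{equation}
U-U_0=\frac12(\mu+\sigma)\cdot K(\mu+\sigma)+2\sum_im_i^2\sigma_i,\label{pot}
\end{equation}
with $U_0$ a positive constant. The vacuum is $|\phi_i|=\eta_i$, $\tilde\phi_i=0$. Both gauge factors are broken. Supersymmetry is broken as well, by both D- and F-terms, as in the Fayet--Iliopoulos model \cite{FI}.

We consider static fields on the transverse plane ${\bf r}=(x,y)$. Let $D\phi_i=(\nabla-iA_i)\phi_i$, $B_i=\curl A_i$ and $h=MB$. The energy per unit length is
\begin{equation}
{\cal E}=\int\Big[\frac12h\cdot Kh+\sum_i\big(|D\phi_i|^2+|D\tilde\phi_i|^2\big)+U-U_0\Big].
\end{equation}
For $\tilde\phi=0$ it reduces to
\begin{equation}
E=\int\Big[\frac12h\cdot Kh+\sum_i|D\phi_i|^2+\frac12\mu\cdot K\mu\Big].\label{E}
\end{equation}
This is also the energy of the \emph{pure D-term model}, in which the $\tilde\Phi_i$ are absent. It is the functional of Ref.~\cite{AINS}, whose mixing parameter is our $-\alpha$. The sign of $\alpha$ is physical: conjugating one sector reverses the mixing in the magnetic term but not in the potential.

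A configuration is \emph{admissible} if it is smooth, has finite energy, and satisfies $|\phi_i|\to\eta_i$ and $\tilde\phi_i\to0$ uniformly at infinity. Let $n_i$ be the winding number of $\phi_i$ on large circles. We define the tension $T(n)$ as the infimum of $E$ over admissible configurations with windings $n=(n_1,n_2)$. Locally Lipschitz fields give the same infimum, by mollification.

The fields $\tilde\phi_i$ can be discarded if
\begin{equation}
2\beta m_i^2\ge|\alpha|g_1g_2\,\xi_j+\alpha^2g_i^2\,\xi_i,\qquad i=1,2,\label{mass}
\end{equation}
which is a weak requirement for small mixing.

\begin{lemma}
If (\ref{mass}) holds, the infimum of ${\cal E}$ in the sector $n$ is $T(n)$, and every minimizer of ${\cal E}$ has $\tilde\phi=0$.
\end{lemma}

\noindent\emph{Proof.} Put $\ell_i=\max(K_{12},0)\,\xi_j/K_{ii}$ and $\tau_i=\max(\mu_i,-\ell_i)$, so that $-\ell_i\le\tau_i\le\xi_i$. By convexity,
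\begin{equation}
U-U_0\ge\frac12\tau\cdot K\tau+(\mu-\tau)\cdot K\tau+\sum_i\sigma_i\left[(K\tau)_i+2m_i^2\right].\label{trunc}
\end{equation}
If $\mu_i\ne\tau_i$, then $\mu_i<\tau_i=-\ell_i$ and $(K\tau)_i=-K_{ii}\ell_i+K_{12}\tau_j\le0$. So the second term is non-negative. Moreover $(K\tau)_i\ge-|K_{12}|(\xi_j+\ell_j)\ge-2m_i^2$ by (\ref{mass}), so the third term is non-negative too.

Now set $\tilde\phi_i$ to zero and truncate the modulus of $\phi_i$ at $(\xi_i+\ell_i)^{1/2}$. The potential becomes $\frac12\tau\cdot K\tau$, the windings are unchanged, and $|D\phi_i|$ does not increase. We have also removed the term $\int|D\tilde\phi_i|^2$, which is positive unless $\tilde\phi_i\equiv0$. $\square$

\medskip
The model of Ref.~\cite{FGH} is obtained by omitting $\Phi_2$ and $\tilde\Phi_2$. In that case
\begin{equation}
\frac12h\cdot Kh=\frac{B_1^2}{2K_{11}}+\frac{h_2^2}{2M_{22}},\qquad
U-U_0=\frac{K_{11}}2(\mu_1+\sigma_1)^2+2m_1^2\sigma_1,\label{one}
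\end{equation}
where now $\xi_1=k_1+(K_{12}k_2-m_1^2)/K_{11}$, again assumed positive. The multiplet $V_2+(M_{12}/M_{22})V_1$ is free, as in the non-supersymmetric case \cite{AS}. What remains is a one-factor model with $K$ replaced by the number $K_{11}$. Thus the mixing only shifts the parameters of that model. It has a dynamical effect once both factors have charged matter.

\section{Bosonic string configurations}

\subsection{The main result}

Let ${\cal C}$ be the intersection of a rectangle and an ellipse, and let $T_*/2\pi$ be its support function:
\begin{equation}
{\cal C}=\{p\in\mathbb R^2:\ |p_i|\le\xi_i,\ \ p\cdot Kp\le\xi\cdot K\xi\},\qquad T_*(n)=2\pi\max_{p\in{\cal C}}\,p\cdot n .\label{Tstar}
\end{equation}
For $\alpha\le0$ the ellipse contains the rectangle, so $T_*=T_0$. For $\alpha>0$ it cuts off the corners $\pm(\xi_1,-\xi_2)$.

\begin{theorem}
Let $|\alpha|<1$.
\begin{enumerate}
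\item[(i)] There is a constant $C$, depending only on $g_i$, $\xi_i$ and $\alpha$, such that for all $n\in\mathbb Z^2$
\begin{equation}
T_*(n)\le T(n)\le T_*(n)+C|n|^{1/2}.\label{main}
\end{equation}
Hence $T_*(n)=\lim_{N\to\infty}T(Nn)/N$, and $T_*$ is the largest lower bound that is homogeneous of degree one.
\item[(ii)] If $n_1n_2\ge0$ or $\alpha=0$, then $T(n)=T_0(n)$, and the infimum is attained.
\item[(iii)] If $n_1n_2<0$ and $\alpha<0$, then $T(n)=T_0(n)$, but the infimum is not attained.
\item[(iv)] If $\alpha>0$, the infimum is attained in every sector. For nonzero $n$ and $n'$,
\begin{equation}
T(n+n')<T(n)+T(n'),\label{strict}
\end{equation}
unless the four entries of $n,n'$ are all non-negative or all non-positive. In particular $T_*(n)<T(n)<T_0(n)$ whenever $n_1n_2<0$.
\end{enumerate}
\end{theorem}

By Lemma 1, the theorem applies to the D-and-F-term model when (\ref{mass}) holds. Part (ii) is known for the functional $E$ \cite{Schroers,AINS,HY}. Parts (i), (iii) and (iv) are the new results.

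\subsection{Field equations and subadditivity}

Define $D_\pm=D_x\pm iD_y$, $\partial_\pm=\partial_x\pm i\partial_y$, and
\begin{equation}
J_i={\rm Im}(\bar\phi_iD\phi_i),\qquad \Omega_i=2\,{\rm Im}(\overline{D_x\phi_i}\,D_y\phi_i).
\end{equation}
Then $|D_\pm\phi_i|^2=|D\phi_i|^2\mp\Omega_i$, so $|\Omega_i|\le|D\phi_i|^2$. The Euler--Lagrange equations of $E$ are
\begin{equation}
(D_x^2+D_y^2)\phi_i=-(K\mu)_i\phi_i,\qquad 2J_i=(\partial_yh_i,-\partial_xh_i).\label{EL}
\end{equation}
Following the one-field analysis of Jaffe and Taubes \cite{JT}, we introduce $w^\pm=\mu\pm h$. We have $D_\pm D_\mp=D_x^2+D_y^2\mp B_i$ and $\bar\phi_iD\phi_i=-\frac12\nabla\mu_i+iJ_i$. So (\ref{EL}) becomes
\begin{equation}
D_\pm D_\mp\phi_i=-(Kw^\pm)_i\phi_i,\qquad \partial_\mp w_i^\pm=-2\bar\phi_iD_\mp\phi_i.\label{ELw}
\end{equation}
Applying $\partial_\pm$ to the second equation gives
\begin{equation}
(Pw^\pm)_i\equiv-\Delta w_i^\pm+2|\phi_i|^2(Kw^\pm)_i=2|D_\mp\phi_i|^2,\qquad (P\mu)_i=2|D\phi_i|^2,\label{P}
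\end{equation}
the last equation being the average of the first two.

We use standard interior regularity \cite{JT}. In a local Coulomb gauge, (\ref{EL}) is a semilinear elliptic system whose principal part is the Laplacian. Its weak solutions are smooth, and bounds on $|\phi_i|$ and on the energy in a disc bound all derivatives in a smaller disc. For an admissible solution, finite energy then implies $w^\pm\to0$ uniformly at infinity.

Call a configuration \emph{localized} if $|\phi_i|=\eta_i$ and $D\phi_i=0$ outside some disc. Localized configurations suffice to compute $T(n)$. Indeed, far from the origin write $\phi_i=|\phi_i|e^{i\vartheta_i}$ and $u_i=\nabla\vartheta_i-A_i$. Finite energy means that $|\phi_i|-\eta_i$, its gradient, $u_i$ and $\curl u_i$ are square-integrable there. Cutting off $|\phi_i|-\eta_i$ and $u_i$ between the radii $R$ and $2R$ therefore changes the energy by $o(1)$ as $R\to\infty$.

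The Abrikosov product \cite{Abrikosov} of two configurations,
\begin{equation}
\phi_i''=\phi_i\phi_i'/\eta_i,\qquad A_i''=A_i+A_i',\label{prod}
\end{equation}
has windings $n+n'$. If the factors are localized in disjoint discs, their energies add. Hence
\begin{equation}
T(n+n')\le T(n)+T(n').\label{sub}
\end{equation}

\subsection{The lower bound}

We generalize Bogomol'nyi's argument \cite{Bog} by inserting a function of $|\phi_i|^2$ into the topological density. This device is familiar from generalized Higgs models \cite{Lohe}. The new point is the choice of the functions.

Let $f_i$ be a continuous, piecewise linear function of $\mu_i$, with $f_i(0)=0$ and $|f_i'|\le1$. Put $p_i=f_i(\xi_i)$, and drop the index for a moment. The field $Y=(p-f(\mu))J/|\phi|^2$ is locally Lipschitz, because $f$ is affine near $\mu=\xi$. The identities $\curl J=\Omega-|\phi|^2B$ and $\nabla\mu\times J=-|\phi|^2\Omega$ give, almost everywhere,
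\begin{equation}
\curl(Y+pA)=fB+f'\Omega .
\end{equation}
Far from the origin, $Y+pA=p\nabla\vartheta-fu$. The term $fu$ is integrable there, since $|f|\le|\mu|$, so its circulation tends to zero along a sequence of large circles. Thus $\int(fB+f'\Omega)=2\pi pn$. Restoring the indices and using $B=Kh$, we obtain
\begin{equation}
E=2\pi\,p\cdot n+\int\Big[\frac12(h-f)\cdot K(h-f)+\sum_i\big(|D\phi_i|^2-f_i'\Omega_i\big)+\frac12\big(\mu\cdot K\mu-f\cdot Kf\big)\Big].\label{bog}
\end{equation}
The first two terms of the integrand are non-negative. So $E\ge2\pi p\cdot n$, provided that
\begin{equation}
f\cdot Kf\le\mu\cdot K\mu\qquad\hbox{for all }\mu_1\le\xi_1,\ \mu_2\le\xi_2.\label{cal}
\end{equation}

\emph{Windings of equal sign.} The choice $f=\pm\mu$ gives $E\ge T_0(n)$ for $n_1n_2\ge0$. For $n_i\ge0$, equality holds exactly when
\begin{equation}
D_+\phi_i=0,\qquad h=\mu.\label{BPS}
\end{equation}
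These equations are equivalent to $\Delta\ln|\phi_i|^2=-2(K\mu)_i+4\pi\sum_s\delta_{{\bf r}_{i,s}}$, where ${\bf r}_{i,s}$ are the zeros of $\phi_i$. For any positive-definite $K$ and any prescribed finite sets of zeros, this system has a unique solution with $|\phi_i|\to\eta_i$, and the approach is exponential (Ref.~\cite{HY}, Sec.~6.2). Complex conjugation covers $n_i\le0$, and for $\alpha=0$ the two sectors decouple. This proves (ii).

Condition (\ref{mass}) is not needed for (ii). For $\tilde\phi_i$, whose charge is $-1$, we have $\curl\tilde J_i=\tilde\Omega_i+\sigma_iB_i$. The integral of this expression vanishes, since $\tilde J_i$ is integrable. Therefore
\begin{equation}
{\cal E}=2\pi\,\xi\cdot n+\int\Big[\frac12(h-\mu-\sigma)\cdot K(h-\mu-\sigma)+\sum_i\big(|D_+\phi_i|^2+|D_+\tilde\phi_i|^2+2m_i^2\sigma_i\big)\Big].
\end{equation}
For $n_i\ge0$ and any $m_i>0$, the minimizers are thus the solutions of (\ref{BPS}) with $\tilde\phi=0$. The same identity applies to (\ref{one}). So the lightest strings of the model of Ref.~\cite{FGH} have $\tilde\phi_1=0$ and tension exactly $2\pi\xi_1|n_1|$.

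\emph{Opposite windings, $\alpha<0$.} By complex conjugation we may assume $n_1>0>n_2$. Take $f=(|\mu_1|,-|\mu_2|)$. Since $K_{12}>0$,
\begin{equation}
\mu\cdot K\mu-f\cdot Kf=2K_{12}\left(\mu_1\mu_2+|\mu_1\mu_2|\right)\ge0.
\end{equation}
Hence $T(n)\ge T_0(n)$. The reverse inequality follows from (\ref{sub}) and (ii).

Suppose that a minimizer exists. It solves (\ref{EL}), and by (\ref{bog}) it satisfies $|h_i|=|\mu_i|$, with $h_1\ge0\ge h_2$, and $\mu_1\mu_2\le0$ everywhere. The open set $G=\{\mu_1>0\}$ is not empty, because $\phi_1$ has a zero. On $G$ we have $\mu_2\le0$, so (\ref{P}) gives
\begin{equation}
-\Delta\mu_1+2K_{11}|\phi_1|^2\mu_1\ge0 .
\end{equation}
If $G\ne\mathbb R^2$, choose a disc in $G$ whose boundary touches $\partial G$. At the contact point $\mu_1=0$, and Hopf's lemma \cite{GT} gives $\nabla\mu_1\neq0$. Then $h_1=|\mu_1|$ is not differentiable there, although $h_1$ is smooth. So $\mu_1>0$ everywhere, and in the same way $\mu_2>0$ everywhere. This contradicts $\mu_1\mu_2\le0$ and proves (iii).

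\emph{Positive mixing.} Let $\alpha>0$ and fix any $p\in{\cal C}$. We construct functions with $f_i(\xi_i)=p_i$ that satisfy (\ref{cal}). Introduce
\begin{equation}
a_i=g_i(\mu_i+f_i),\qquad b_i=g_i(\mu_i-f_i),
\end{equation}
in terms of which
\begin{equation}
\Psi\equiv\beta\,(\mu\cdot K\mu-f\cdot Kf)=b_1(a_1-\alpha a_2)+b_2(a_2-\alpha a_1).\label{Psi}
\end{equation}
As $\mu_i$ goes from $0$ to $\xi_i$, the point $(a_i,b_i)$ must go from the origin to $(\bar a_i,\bar b_i)=g_i(\xi_i+p_i,\ \xi_i-p_i)$. Both final coordinates are non-negative. Label the sectors so that $\bar a_1\ge\bar a_2$, and take the polygonal paths
\begin{align}
(a_1,b_1):&\quad(0,0)\to(\bar a_2,0)\to(\bar a_2,\bar b_1)\to(\bar a_1,\bar b_1),\nonumber\\
(a_2,b_2):&\quad(0,0)\to(\bar a_2,0)\to(\bar a_2,\bar b_2).
\end{align}
Each path is parametrized by $a_i+b_i=2g_i\mu_i$. It defines on $[0,\xi_i]$ a function $f_i=(a_i-b_i)/2g_i$ with slopes $\pm1$. To check that $\Psi\ge0$, we distinguish three cases.
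\begin{enumerate}
\item Suppose $a_1\le\bar a_2$. Then $b_1>0$ forces $a_1=\bar a_2\ge a_2$, and $b_2>0$ forces $a_2=\bar a_2\ge a_1$. Both terms of (\ref{Psi}) are non-negative.
\item Suppose $a_1\ge\bar a_2$ and $b_2=0$. Then $\Psi=b_1(a_1-\alpha a_2)\ge0$.
\item Otherwise $b_1=\bar b_1$, $a_2=\bar a_2$, and $(a_1,b_2)$ lies in the rectangle $[\bar a_2,\bar a_1]\times[0,\bar b_2]$. Since $\Psi$ is affine in each of these two variables, it suffices to check the corners. Three corners fall under the previous cases. At the fourth, $\Psi=\beta(\xi\cdot K\xi-p\cdot Kp)\ge0$, because $p\in{\cal C}$.
\end{enumerate}
For $\mu_i<0$ set $f_i=0$. Then $f(\mu)=f(\tau)$ with $\tau_i=\max(\mu_i,0)$. Moreover $\tau\cdot K\tau\le\mu\cdot K\mu$, by (\ref{trunc}) with $\sigma=0$. Thus (\ref{cal}) holds. Maximizing over $p$ completes the proof that $T\ge T_*$.

\subsection{Large windings}

For the upper bound we use a magnetic bag, as in the description of large one-field vortices \cite{Bolognesi,AvS}. Fix a length $\delta$ and, for $n\ne0$, take
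\begin{equation}
\phi_i=\eta_i\,e^{in_i\theta}\min\Big\{1,\frac{\max(r-R,0)}\delta\Big\},\qquad A_i=n_i\min\Big\{1,\frac{r^2}{R^2}\Big\}\nabla\theta .
\end{equation}
The interior contributes $2\pi\,(n\cdot Mn)/R^2+\frac\pi2R^2\,\xi\cdot K\xi$ to the energy, and the wall contributes $O(R+\delta)$. Choosing $R^4=4\,(n\cdot Mn)/(\xi\cdot K\xi)$ gives
\begin{equation}
T(n)\le T_{\rm bag}(n)+O(|n|^{1/2}),\qquad T_{\rm bag}(n)=2\pi\sqrt{(n\cdot Mn)(\xi\cdot K\xi)} .
\end{equation}
Also $T(n)\le T_0(n)$ for all $n$, by (\ref{sub}) and (ii).

Now $T_0/2\pi$ and $T_{\rm bag}/2\pi$ are the support functions of the rectangle and of the ellipse in (\ref{Tstar}). For two compact convex sets with a common interior point, the support function of the intersection is the infimal convolution of their support functions \cite{Rock}. Therefore
\begin{equation}
T_*(n)=\min_{\nu\in\mathbb R^2}\left[T_0(n-\nu)+T_{\rm bag}(\nu)\right].
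\end{equation}
The minimizing $\nu$ is $O(|n|)$, and rounding it to a lattice point costs $O(1)$. With (\ref{sub}), this gives the upper bound in (\ref{main}) and proves (i).

\subsection{Attraction for positive mixing}

In this subsection and the next, $\alpha>0$, so $K_{12}<0$. Let $\Xi={\rm diag}(\xi_1,\xi_2)$, and let $\omega^2$ be the smaller eigenvalue of the vacuum mass matrix $2\Xi K$. This eigenvalue is simple, and its eigenvector $v$ has positive entries. We normalize it by $v\cdot\Xi^{-1}v=2$. Note that $(Kv)_i=\omega^2v_i/2\xi_i>0$.

\begin{lemma}
Take two admissible solutions of (\ref{EL}), neither of them the vacuum. Unless $w^+\equiv w'^+\equiv0$ or $w^-\equiv w'^-\equiv0$, the product (\ref{prod}) of the first with a suitable translate of the second has energy strictly less than $E+E'$.
\end{lemma}

Point-source calculations of the force between distant vortices \cite{Speight} suggest a statement of this kind. Here the scalar and vector masses coincide, so the sign of the force depends on the amplitudes of the tails, and these must be controlled. The proof has five steps.

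\emph{Step 1: positivity.} Let $G$ be the plane or the exterior of a disc. Suppose that $Pz\ge0$ in $G$, that $z\ge0$ on $\partial G$, and that $z\to0$ at infinity, with inequalities understood componentwise. We claim that $z\ge0$.

If not, let $-s<0$ be the minimum of $z_i/v_i$ over both indices and all points. Then $\hat z=z+sv\ge0$, and some $\hat z_i$ vanishes at an interior point. Since $Pv\ge0$ and $K_{12}<0$,
\begin{equation}
-\Delta\hat z_i+2K_{ii}|\phi_i|^2\hat z_i\ge-2K_{12}|\phi_i|^2\hat z_j\ge0 .
\end{equation}
The strong maximum principle \cite{GT} gives $\hat z_i\equiv0$. This contradicts $\hat z_i\to sv_i$ at infinity, and the claim follows.

By (\ref{P}) we conclude that $w^\pm\ge0$, and hence $\mu\ge0$. Let $w$ stand for either $w^+$ or $w^-$. Equation (\ref{P}) reads
\begin{equation}
-\Delta w_i+2K_{ii}|\phi_i|^2w_i=2|D_\mp\phi_i|^2+2|K_{12}||\phi_i|^2w_j .
\end{equation}
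So each $w_i$ is either positive everywhere or identically zero. If $w_i\equiv0$, the right side vanishes, so $w_j$ is not positive and must vanish too. Thus either both components of $w^\pm$ are positive, or $w^\pm\equiv0$ and $D_\mp\phi_i\equiv0$. In the latter case the zeros of $\phi_i$ have a definite orientation:
\begin{equation}
w^-\equiv0\ \Rightarrow\ n_1,n_2\ge0,\qquad w^+\equiv0\ \Rightarrow\ n_1,n_2\le0.\label{orient}
\end{equation}
Only the vacuum has $w^+\equiv w^-\equiv0$.

\emph{Step 2: decay.} In terms of the constant-coefficient operator $L=-\frac12\Xi^{-1}\Delta+K$, Eq.~(\ref{P}) is
\begin{equation}
Lw^\pm=S^\pm,\qquad S_i^\pm=\frac{|D_\mp\phi_i|^2+\mu_i(Kw^\pm)_i}{\xi_i}.\label{L}
\end{equation}
By (\ref{ELw}), $|\nabla w_i^\pm|^2=4|\phi_i|^2|D_\mp\phi_i|^2$. In particular $w$ and $\nabla w$ are square-integrable. Since $\mu$ and $w$ tend to zero, $|w\cdot S|\le\epsilon(|w|^2+|\nabla w|^2)$ for $r>R$, where $\epsilon\to0$ as $R\to\infty$.

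We apply Agmon's method \cite{Agmon}. Fix $0<\kappa<\omega$. Let $\Theta$ equal $e^{\kappa\min(r,\rho)}$ for $r\ge R+1$ and vanish for $r\le R$, with an interpolation independent of $\rho>R+1$. Multiply (\ref{L}) by $2\Theta^2w$, integrate, and use $2w\cdot Kw\ge\omega^2w\cdot\Xi^{-1}w$. This gives
\begin{equation}
\sum_i\frac1{\xi_i}\int\left[|\nabla(\Theta w_i)|^2+(\omega^2\Theta^2-|\nabla\Theta|^2)w_i^2\right]\le2\epsilon\int\Theta^2\left(|w|^2+|\nabla w|^2\right).
\end{equation}
For $r>R+1$ we have $|\nabla\Theta|\le\kappa\Theta$. If $R$ is large, the right side can therefore be absorbed in the left, up to a constant independent of $\rho$. Letting $\rho\to\infty$ shows that $\int e^{2\kappa r}(|w|^2+|\nabla w|^2)<\infty$ for every $\kappa<\omega$. Consequently
\begin{equation}
\int e^{\kappa r}\left(|w^\pm|+|\nabla w^\pm|\right)<\infty\quad(\kappa<\omega),\qquad
\int e^{\kappa r}\left(|S^\pm|+|\mu|^2\right)<\infty\quad(\kappa<2\omega).\label{decay}
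\end{equation}

\emph{Step 3: the amplitudes.} Write $\widehat w(\kappa)=\int w\,e^{\kappa x}$, and define $\widehat S$ in the same way. For $|\kappa|<\omega$, Eq.~(\ref{L}) gives $(K-\frac12\kappa^2\Xi^{-1})\widehat w=\widehat S$. The inverse of this matrix is $vv^T/(\omega^2-\kappa^2)$ plus a term that is regular at $\kappa=\pm\omega$. By (\ref{decay}), $\widehat S$ is smooth for $|\kappa|<2\omega$. So, for $e=\pm1$ and $\kappa\uparrow\omega$,
\begin{equation}
\widehat w(e\kappa)=\frac{c_e\,v}{\omega^2-\kappa^2}+O(1),\qquad c_e=v\cdot\widehat S(e\omega).\label{pole}
\end{equation}
If $w\equiv0$, then $c_e=0$. We show that otherwise $c_e>0$.

Let ${\sf K}_0$ and ${\sf I}_0$ be the modified Bessel functions. The vector $z_0=v\,{\sf K}_0(\omega r)$ satisfies $(Pz_0)_i=-2\mu_i(Kv)_i{\sf K}_0\le0$ for $r>0$. Choose $s>0$ so that $w\ge sz_0$ on the circle $r=1/\omega$. By Step 1, the inequality holds outside that circle. Now
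\begin{equation}
\int_{r>1/\omega}{\sf K}_0(\omega r)\,e^{e\omega x}=2\pi\int_{1/\omega}^\infty{\sf K}_0(\omega r)\,{\sf I}_0(\omega r)\,r\,dr=\infty ,
\end{equation}
because ${\sf K}_0{\sf I}_0\sim1/(2\omega r)$. By Fatou's lemma, both components of $\widehat w(e\kappa)$ tend to $+\infty$ as $\kappa\uparrow\omega$. Comparison with (\ref{pole}) gives $c_e>0$.

\emph{Step 4: the energy of the product.} Put $q_i=\mu_i\mu_i'/\xi_i$. For the product (\ref{prod}) we have $h''=h+h'$ and $\mu''=\mu+\mu'-q$. The Maxwell equation in (\ref{EL}) gives $J_i\cdot J_i'=\frac14\nabla h_i\cdot\nabla h_i'$, and therefore
\begin{equation}
|D\phi_i''|^2=\Big(1-\frac{\mu_i'}{\xi_i}\Big)|D\phi_i|^2+\Big(1-\frac{\mu_i}{\xi_i}\Big)|D\phi_i'|^2+\frac{\nabla\mu_i\cdot\nabla\mu_i'+\nabla h_i\cdot\nabla h_i'}{2\xi_i}.
\end{equation}
We add the magnetic and potential terms and integrate by parts. The excess energy $I=E''-E-E'$ is
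\begin{equation}
I=\int\Big[h\cdot Lh'+\mu\cdot L\mu'+\frac12q\cdot Kq-\sum_i\frac{\mu_i'\big(|D\phi_i|^2+\mu_i(K\mu)_i\big)+\mu_i\big(|D\phi_i'|^2+\mu_i'(K\mu')_i\big)}{\xi_i}\Big].
\end{equation}
By the average of the two equations (\ref{L}), the sum equals $\mu'\cdot L\mu+\mu\cdot L\mu'$. Since $L$ is symmetric, $I=\int(h\cdot Lh'-\mu\cdot L\mu'+\frac12q\cdot Kq)$. In terms of $w^\pm$ this is the exact identity
\begin{equation}
I=-\frac12\int\left(w^+\cdot S'^-+w^-\cdot S'^+\right)+\frac12\int q\cdot Kq .\label{exact}
\end{equation}

\emph{Step 5: averaging over the separation.} Translate the second solution by ${\bf d}$, and integrate (\ref{exact}) against $e^{\kappa d_x}$, with $0<\kappa<\omega$. All the integrals converge absolutely by (\ref{decay}). The last term contributes at most a constant times $\int|\mu|^2e^{\kappa x}\int|\mu'|^2e^{-\kappa x}$, which stays bounded as $\kappa\uparrow\omega$. The other terms factorize as $\widehat w^\pm(\kappa)\cdot\widehat S'^{\mp}(-\kappa)$. By (\ref{pole}),
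\begin{equation}
\int I({\bf d})\,e^{\kappa d_x}\,d^2d=-\frac{c_1^+\,c'^-_{-1}+c_1^-\,c'^+_{-1}}{2(\omega^2-\kappa^2)}+O(1),
\end{equation}
where the superscripts refer to $w^\pm$ and $w'^\pm$. Neither solution has both $w^+$ and $w^-$ equal to zero. So, by Step 3, the numerator is positive except in the two cases excluded in the lemma. The integral is then negative for $\kappa$ close to $\omega$, and hence $I({\bf d})<0$ for some ${\bf d}$. $\square$

\subsection{Existence of the bound states}

We now prove (iv) by a concentration-compactness argument \cite{Lions}. In view of (ii), only the sectors with $n_1n_2<0$ need an existence proof.

Minimize $E$ on a square torus of side $\Lambda$, with line bundles of degrees $n_1$ and $n_2$. On a compact surface a minimizer exists by the direct method in Coulomb gauge, and it is a smooth solution of (\ref{EL}). Let $E_\Lambda$ be its energy. Any localized configuration can be placed on a large enough torus, so $\limsup_{\Lambda\to\infty}E_\Lambda\le T(n)$.

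These minimizers satisfy $|\phi_i|\le\eta_i$. Otherwise, at a negative minimum of $\mu_i/v_i$ over both indices and all points, we would have $|\phi_i|>0$, $\Delta\mu_i\ge0$ and $(K\mu)_i<0$, contradicting (\ref{P}). Interior regularity then gives derivative bounds independent of $\Lambda$.

Let $Z_\Lambda$ be the set where $|\phi_i|\le\eta_i/2$ for some $i$. It is not empty, since $n\ne0$. By the gradient bound, a disc of radius $1/\omega$ centred on any of its points carries at least a fixed amount of energy. Hence $Z_\Lambda$ is covered by a bounded number of discs of radius $2/\omega$. Pass to a subsequence and merge the discs that stay at bounded distance from each other. We obtain a radius $R$ and points ${\bf r}_\Lambda^1,\dots,{\bf r}_\Lambda^N\in Z_\Lambda$, whose mutual distances diverge, such that the discs of radius $R$ around them cover $Z_\Lambda$.

Centre the solution on each of these points in turn. After gauge transformations and a further subsequence, it converges smoothly on compact sets to a solution on the plane. Let $E^a$ be the energy of the $a$-th limit. Then $\sum_aE^a\le T(n)$.

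Each limit is admissible, by finite energy and the gradient bound. None is the vacuum, since one of its Higgs fields satisfies $|\phi_i|\le\eta_i/2$ at the origin. Its windings $n^a$ can be read on the circle of radius $2R$, where they agree with those of the torus solution for large $\Lambda$. All the zeros on the torus lie in the $N$ discs, so $\sum_an^a=n$. With (\ref{sub}),
\begin{equation}
T(n)\le\sum_aT(n^a)\le\sum_aE^a\le T(n).\label{chain}
\end{equation}
Thus $E^a=T(n^a)$ for each $a$, and $T(n)=\sum_aT(n^a)$.

Suppose that $N\ge2$. If Lemma 2 applied to some pair $a\ne b$, we would have $T(n^a+n^b)<T(n^a)+T(n^b)$. Then (\ref{sub}) would make the first inequality in (\ref{chain}) strict, which is impossible. So every pair has either $w^+\equiv0$ or $w^-\equiv0$ in common. Each limit has at most one of these properties, so all the limits share the same one. By (\ref{orient}), $n_1n_2\ge0$, contrary to our assumption. Therefore $N=1$, and the limit is a minimizer in the sector $n$.

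Every sector now has a minimizer. Applying Lemma 2 and (\ref{orient}) to minimizers in the sectors $n$ and $n'$ gives (\ref{strict}). Finally, for $n_1n_2<0$,
\begin{equation}
T(n)<T(n_1,0)+T(0,n_2)=T_0(n),\qquad T(n)>\tfrac12T(2n)\ge T_*(n).
\end{equation}
This completes the proof of Theorem 1. $\square$

\section{Fermionic zero-modes and currents}

Consider a solution with $\tilde\phi=0$. Let $\psi_i$ and $\chi_i$ be the fermions of $\Phi_i$ and $\tilde\Phi_i$, and let $\lambda_i$ be the gauginos. After constant phase redefinitions, the mass terms are $\sum_i\psi_i(\sqrt2\,\bar\phi_i\lambda_i+m_i\chi_i)+{\rm h.c.}$, and the gaugino kinetic matrix is $M$.

For modes that travel along the string at the speed of light, the Dirac equations couple one spinor component of $\psi$ to the opposite components of $\bar\lambda$ and $\bar\chi$. Denoting these components simply by $\psi$, $\lambda$ and $\chi$, we have
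\begin{equation}
D_\pm\psi_i=\sqrt2\,\phi_i\lambda_i+m_i\chi_i,\qquad
\partial_\mp(M\lambda)_i=\sqrt2\,\bar\phi_i\psi_i,\qquad
D_\mp\chi_i=m_i\psi_i.\label{dirac}
\end{equation}
Here $\psi_i$ and $\chi_i$ both have charge $+1$. The two signs correspond to the two directions of motion. A \emph{zero-mode} is a nonzero square-integrable solution.

As in Refs.~\cite{DDT,FGH}, supersymmetry transformations of the background give solutions of (\ref{dirac}). In our notation they are
\begin{equation}
\psi_i=D_\mp\phi_i,\qquad \sqrt2\,\lambda_i=-(Kw^\pm)_i-m_i^2,\qquad\chi_i=m_i\phi_i,\label{gold}
\end{equation}
as one checks from (\ref{ELw}). In the pure D-term model, $m_i$ and $\chi_i$ are absent and these solutions are square-integrable. On a BPS string one of the two vanishes. On the bound states of Theorem 1, both $w^+$ and $w^-$ are positive. These strings therefore carry zero-modes in \emph{both} directions, whatever the windings.

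For $m_i>0$, the solution (\ref{gold}) does not decay at infinity. It is the goldstino of the vacuum, distorted by the string. On first-order strings, no other solution takes its place as a zero-mode.

\begin{theorem}
Let $m_1,m_2>0$, and let the background solve (\ref{BPS}) or its complex conjugate. Then (\ref{dirac}) has no zero-mode for either sign. The same holds in the model of Ref.~\cite{FGH} with $m_1>0$.
\end{theorem}

\noindent\emph{Proof.} We may assume $D_+\phi_i=0$, the conjugate case following by exchanging the two signs. Suppose that $\zeta$ and $D_-\zeta$ are square-integrable and that
\begin{equation}
D_+D_-\zeta_i=2\phi_i\sum_jK_{ij}\bar\phi_j\zeta_j+m_i^2\zeta_i.\label{van}
\end{equation}
Multiply by $\bar\zeta_i$, sum over $i$ and integrate. The left side gives $-\sum_i\int|D_-\zeta_i|^2$, while the right side is at least $\sum_im_i^2\int|\zeta_i|^2$. Hence $\zeta=0$.

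For the lower sign in (\ref{dirac}), we follow the usual vanishing argument \cite{Weinberg}. Applying $D_+$ to the first equation shows that $\zeta=\psi$ solves (\ref{van}), so $\psi=0$. Then $\lambda$ is holomorphic and square-integrable, so it vanishes. The first equation now gives $\chi=0$.

The upper sign is the one that supports zero-modes when $m_i=0$. Put $\zeta_i=\chi_i/m_i$, so that $\psi_i=D_-\zeta_i$. Since $D_+\phi_i=0$, the second equation becomes
\begin{equation}
\partial_-\left[(M\lambda)_i-\sqrt2\,\bar\phi_i\zeta_i\right]=0.
\end{equation}
The bracket is antiholomorphic and square-integrable, so it vanishes. Substituting $\lambda_i=\sqrt2\sum_jK_{ij}\bar\phi_j\zeta_j$ into the first equation gives (\ref{van}). Thus $\zeta=0$, and all the fields vanish.

In the model of Ref.~\cite{FGH}, the gaugino of the decoupled multiplet is free and has no square-integrable zero-mode. For the remaining fields the same proof applies, with $K$ replaced by $K_{11}$. $\square$

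\medskip
This differs from the effect of soft supersymmetry breaking, under which the zero-modes of the one-field D-term string survive \cite{DDT2}. The effect of spontaneous breaking in supergravity is discussed in Ref.~\cite{Brax}.

\section{Cosmological implications}

Theorem 1 determines when a network containing two species of strings can form composite strings. For $\alpha\le0$, no configuration is lighter than its separated unit strings. For any $\alpha>0$, however small, antiparallel strings of different species bind. Junctions are then energetically allowed, as in models of $(p,q)$ strings \cite{Saffin}.

The binding is of first order in the mixing. The points $\pm\sqrt{(1-\alpha)/(1+\alpha)}\,(\xi_1,-\xi_2)$ belong to ${\cal C}$, which gives a lower bound on the tension. For an upper bound, take as a trial configuration the vortex and antivortex of the unmixed theory. They have $B_1=g_1^2\mu_1$ and $B_2=-g_2^2\mu_2$, with $\mu_i>0$. At fixed $g_i$, $\xi_i$ and $n_1n_2<0$, we obtain
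\begin{equation}
(1-\alpha)\,T_0(n)\le T(n)\le T_0(n)-2\alpha g_1g_2\int\mu_1\mu_2+O(\alpha^2).
\end{equation}
For the values $\alpha\sim10^{-4}$--$10^{-2}$ considered in Ref.~\cite{FGH}, binding thus releases at most one per cent of the tension.

The large-winding law takes a simple form for $g_1=g_2$ and $\eta_1=\eta_2=\eta$. Let $\alpha>0$ and $n=(N_1,-N_2)$, with $N_1\ge N_2>0$. The maximum in (\ref{Tstar}) lies either at the vertex $\eta^2(1,2\alpha-1)$ of ${\cal C}$ or on its elliptic arc, and
\begin{equation}
\frac{T_*(n)}{2\pi\eta^2}=\begin{cases}
N_1+(1-2\alpha)N_2,&N_1\ge(1+2\alpha)N_2,\\[4pt]
\left[\dfrac{2\,(N_1^2+N_2^2-2\alpha N_1N_2)}{1+\alpha}\right]^{1/2},&N_1\le(1+2\alpha)N_2.
\end{cases}
\end{equation}
In the second regime a single bag reproduces the leading term. In the first, it is reproduced by a bag together with surplus BPS vortices.

Ref.~\cite{FGH} proposed that massless charged carriers, accelerated by an electric field, leave the string and produce cosmic rays. In that model, Eq.~(\ref{one}) shows that the massless vector does not couple to the matter fields. Theorem 2 shows that the lightest strings have no trapped massless fermions. This mechanism therefore needs additional fields.

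\section{Concluding Remarks}

We have found the optimal homogeneous tension bound for supersymmetric strings with gauge-field mixing, in all winding sectors and for both signs of the mixing. We have also determined exactly which sectors contain a lightest string. For negative mixing the additive bound holds, but opposite windings never attain it. For positive mixing it fails, and every sector of opposite windings contains a stable non-BPS string.

Several questions remain open. For $\alpha>0$ and $n_1n_2<0$, we have bounded the tension but have not computed it at finite winding. We have not shown that the minimizer is unique or axially symmetric. Condition (\ref{mass}) is only sufficient, and for smaller masses we have not excluded a condensate of $\tilde\phi_i$ in strings with opposite windings. Finally, Theorem 2 does not cover the non-BPS strings, and it does not exclude massive or resonant carriers.

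\end{document}
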